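\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\eps}{\varepsilon}

\title{On the abundancy threshold for semiperfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\eps>0$, a natural number $n$ with $\sigma(n)/n\ge2+\eps$ is a sum of distinct proper divisors unless it is a multiple of one of finitely many weird numbers. For these multiples too, we determine the threshold for $\sigma(n)/n$ to within $\eps$. It follows that the optimal constant in the problem of Benkoski and Erd\H{o}s is a computable real number.
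\end{abstract}

\section{Introduction}

Let $\sigma$ be the sum-of-divisors function, and let $h(n)=\sigma(n)/n$ be the \emph{abundancy index}. We call $n$ \emph{semiperfect} when it is a sum of distinct proper divisors. This requires $h(n)\ge2$. The numbers with $h(n)>2$ that still fail to be semiperfect are the \emph{weird numbers}.

Benkoski and Erd\H{o}s \cite{BeEr} asked whether
\[
C:=\sup\{h(n)\mid n\text{ is weird}\}
\]
is finite. Hisamoto \cite{Hi} proved $C\le633$. Larsen \cite{La} also proved that $C$ is finite, and showed that $h(n)>2+\eps$ forces $n$ to be semiperfect when all prime factors of $n$ are large in terms of $\eps$.\footnote{We were unable to consult \cite{La} and quote its result from memory. Nothing below depends on it.} These results do not say how abundant a general integer has to be. We answer that question up to an arbitrarily small error.

Dividing by $m$, we see that $m$ is semiperfect exactly when $1$ is a sum of distinct fractions $1/e$ with $e\mid m$, $e>1$. Let $1-\gamma(m)$ be the largest such sum, possibly empty, that does not exceed $1$. Put
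\[
\alpha(m):=h(m)+\gamma(m),\qquad
\eps(x):=\exp\Bigl(-\tfrac1{400}\sqrt{\log x\,\log\log x}\Bigr).
\]
The main result is the following criterion.

\begin{thm}\label{main}
There is an effectively computable $x_0$ with the following property. Let $x\ge x_0$, let $n$ be any natural number, and put
\[
\alpha_x(n):=\max\{\alpha(m)\ :\ m\mid n,\ m\le x\}.
\]
\begin{enumerate}
\item If $h(n)<\alpha_x(n)$, then $n$ is not semiperfect.
\item If $h(n)\ge\alpha_x(n)+\eps(x)$, then $n$ is semiperfect.
\end{enumerate}
\end{thm}

The first assertion is elementary. The second says that this elementary obstruction, applied to divisors of bounded size, is essentially the only one. In particular, the right constant in the question of Benkoski and Erd\H{o}s is $2$ outside finitely many families.

\begin{cor}\label{two}
Let $x\ge x_0$. If $h(n)\ge2+\eps(x)$ and $n$ has no weird divisor up to $x$, then $n$ is semiperfect. Thus, for each $\eps>0$, there is a finite list of weird numbers such that every weird number of abundancy index at least $2+\eps$ is a multiple of one of them.
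\end{cor}

\begin{cor}\label{constant}
Let $C_x$ be the maximum of $\alpha(m)$ over the numbers $m\le x$ that are not semiperfect. Then
\[
C_x\le C\le C_x+\eps(x)\qquad(x\ge x_0).
\]
Hence $C$ is computable. It is not attained, and $C>2.0716937$.
\end{cor}

We also obtain Larsen's theorem with an exponentially small error.

\begin{cor}\label{rough}
If $p$ is sufficiently large, then every $n$ with no prime factor below $p$ and with $h(n)\ge2+\exp(-p)$ is semiperfect.
\end{cor}

\begin{rmk}
Theorem \ref{explicit} is a fully explicit form of Theorem \ref{main}. Its constants are much too large for a practical computation, and we do not determine the decimal digits of $C$.
\end{rmk}

\begin{rmk}
We do not decide whether odd weird numbers exist. Corollary \ref{two} shows that if there is none up to $x$, then there is none of any size with abundancy index at least $2+\eps(x)$. Fang \cite{Fa} has excluded them below $10^{21}$, which is too short a range for our constants.
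\end{rmk}

The proof goes as follows. We first discard high prime powers and a sparse set of large primes, which changes $h(n)$ very little. If few primes remain, the remaining number is itself an admissible $m$. Otherwise we set aside a family of divisors of very small total whose subset sums contain a long interval (Lemma \ref{reserve}). The plan of producing an interval and then enlarging it is that of \cite{Hi}. There the interval comes from about $2z/(\log z)^2$ primes in $[z,2z]$. Here it comes from linear relations among products of primes, and $O(\log y/\log\log y)$ primes up to $y$ are enough.

We then show that, apart from the very largest ones, each remaining divisor is at most the length of this interval plus the sum of the smaller remaining divisors. So the interval can be enlarged with almost no waste (Proposition \ref{fill}). The main difficulty is that consecutive prime factors of $n$ may be far apart. Lemma \ref{nogap} overcomes it: a large jump must be followed by many more primes, since otherwise $h(n)$ could not reach the threshold. Finally, the very largest divisors are selected as in the definition of $\gamma(m)$, for a suitable small $m\mid n$.

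The following facts are used throughout.

\begin{lma}\label{basic}
\begin{enumerate}
\item $m$ is semiperfect if and only if $\gamma(m)=0$. Otherwise $\gamma(m)\ge1/m$.
\item If $h(m)\le2$, then $\alpha(m)=2$.
\item If $m\mid n$, then $\gamma(n)\le\gamma(m)$ and $\alpha(m)\le\alpha(n)$.
\item If $m$ is not semiperfect, then it has multiples $n$ that are not semiperfect and have $h(n)$ arbitrarily close to $\alpha(m)$.
\end{enumerate}
\end{lma}

\begin{proof}
Part 1 holds because $m\gamma(m)$ is an integer. Part 2 holds because $\sum_{e\mid m,\,e>1}1/e=h(m)-1$.

The first inequality in part 3 is clear. For the second, take a sum of value $1-\gamma(n)$ and delete the terms with $e\nmid m$. We lose at most $h(n)-h(m)$, so $\gamma(m)\le\gamma(n)+h(n)-h(m)$.

Since $\sum1/p$ diverges, the values $h(r)$ with $\gcd(r,m)=1$ are dense in $(1,\infty)$. So we can choose $n=mr$ with $h(n)$ just below $\alpha(m)$. Then $\gamma(n)>0$ by part 3, which proves part 4.
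\end{proof}

\section{Notation and some examples}

For sets of integers we use $A+B=\{a+b: a\in A,\ b\in B\}$ and $cA=\{ca: a\in A\}$. Following \cite{Hi}, we write
\[
[a]=\{0,a\},\qquad I(a)=\{0,1,\dots,a\}.
\]
Thus $\sum_{d\in D}[d]$ is the set of subset sums of $D$. The number of divisors of $n$ is $\tau(n)$.

Let $m=p_1^{a_1}\cdots p_t^{a_t}$ with $p_1<\dots<p_t$. Its \emph{initial segments} are
\[
m_j=p_1^{a_1}\cdots p_j^{a_j}\qquad(0\le j\le t).
\]
Since $p_i\ge i+1$, we have
\begin{equation}\label{trivial}
m\ge(t+1)!,\qquad h(m)\le\prod_{i=1}^t\frac{p_i}{p_i-1}\le t+1.
\end{equation}

For real $Y>0$, define
\[
f_m(Y):=Y\sum_{e\mid m,\ e>Y}\frac1e .
\]
The inequality $f_m(Y)\ge1$ says that the fractions $1/e$ smaller than $1/Y$ add up to at least $1/Y$. If $b$ and $r$ are coprime, then
\begin{equation}\label{conv}
f_{br}(Y)=\sum_{v\mid r}f_b(Y/v).
\end{equation}

When $h(m)\ge2$, taking complements gives $\alpha(m)=2+a/m$. Here $a$ is the least sum of distinct proper divisors of $m$ with $a\ge\sigma(m)-2m$.

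\begin{exa}
For $m=70$ we have $\sigma(m)-2m=4$ and $a=5$, so $\alpha(70)=29/14=2.0714\ldots$. Suppose that $x\ge\max(x_0,70)$ and that $r$ has no prime factor up to $x$. By Theorem \ref{main}, the number $70r$ is weird if $h(70r)<29/14$, and semiperfect if $h(70r)\ge29/14+\eps(x)$.
\end{exa}

\begin{exa}\label{record}
Nevertheless $C>29/14$. Let $m=70\cdot211\cdot431=6365870$, a known weird number which occurs in the OEIS among those of record abundancy index. With $r=211\cdot431=90941$ we have
\[
\sigma(m)-2m=456356=5r+1651.
\]
A sum of distinct divisors of $m$ has the form $c_0r+211c_1+431c_2+c_3$, where each $c_i$ is a sum of distinct divisors of $70$. So $0\le c_i\le144$ and $c_i\ne4$.

If $c_0\le3$, the sum is at most $365415$. If $c_0\ge6$, it is at least $6r$. If $c_0=5$, it equals
\[
5r+211(c_1+2c_2)+9c_2+c_3.
\]
This is at most $5r+1648$ when $c_1+2c_2\le7$, and at least $5r+1688$ otherwise. The last value occurs for $c_1=8$, $c_2=c_3=0$. Hence $m$ is weird and
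\[
\alpha(m)=2+\frac{456393}{6365870}=2.07169373\ldots .
\]
\end{exa}

\section{Preliminaries}

We start with the usual greedy lemma.

\begin{lma}\label{greedy}
Let $\delta>0$, and let $b_1<\dots<b_l$ be positive numbers with $b_i\le\delta+b_1+\dots+b_{i-1}$ for all $i$. If $0\le z<\delta+b_1+\dots+b_l$, then some subset sum of the $b_i$ lies in $(z-\delta,z]$.
\end{lma}

\begin{proof}
For $l=0$ take the empty sum. For $l\ge1$, apply the case $l-1$ to $z-b_l$ if $z\ge b_l$, and to $z$ otherwise.
\end{proof}

\begin{defi}
Let $L$ be a positive integer. We call $m=p_1^{a_1}\cdots p_t^{a_t}$ \emph{$L$-dense} if $p_{j+1}\le L\sigma(m_j)$ for $0\le j<t$.
\end{defi}

The first half of the next lemma is the argument of Stewart \cite{St} and Sierpi\'nski \cite{Si} for practical numbers, with each divisor allowed $L$ times.

\begin{lma}\label{dense}
If $m$ is $L$-dense, then
\[
\sum_{d\mid m}d\,I(L)=I(L\sigma(m)),
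\]
and
\[
f_m(Y)\ge\min\Bigl(\frac1{2L},\,Yh(m)\Bigr)\qquad(0<Y<m).
\]
\end{lma}

\begin{proof}
If $p\le U$, then $I(U)+pI(V)=I(U+pV)$ for every $V\ge0$. Therefore $\sum_{i=0}^ap^iI(U)=I(U\sigma(p^a))$. The first assertion follows by induction along the initial segments, with $U=L\sigma(m_j)$ and $p=p_{j+1}$.

Put $z=m/Y>1$. The largest integer $Z<z$ satisfies $Z\ge z/2$. By the first assertion, $\min(Z,L\sigma(m))$ is a sum of divisors of $m$, each used at most $L$ times. These divisors are less than $z$. Hence
\[
f_m(Y)=\frac1z\sum_{d\mid m,\ d<z}d\ \ge\ \min\Bigl(\frac1{2L},\frac{\sigma(m)}z\Bigr).\qedhere
\]
\end{proof}

We may use each divisor only once, so we need a substitute for repetition. A finite set is \emph{dissociated} if its subset sums are distinct. The next argument is a standard way to find progressions in subset sums; compare \cite{ErSa,Sc}.

\begin{lma}\label{copies}
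Let $F$ and $L$ be positive integers with
\begin{equation}\label{manydiv}
\tau(F)-1>L\log_2\sigma(F).
\end{equation}
Then there are a divisor $g$ of $F$ and an integer $c\ge0$ with
\[
c+g\,I(L)\subset\sum_{e\mid F,\ e>1}[e].
\]
\end{lma}

\begin{proof}
A dissociated set $A$ of divisors $e>1$ of $F$ satisfies $2^{|A|}\le\sigma(F)$. Choose $A_1,\dots,A_L$ in turn, each a maximal dissociated subset of the divisors $e>1$ not yet chosen. By \eqref{manydiv}, some divisor $g>1$ is left over.

For each $i$, two different subsets of $A_i\cup\{g\}$ have the same sum. Exactly one of them contains $g$, since $A_i$ is dissociated. So $c_i+[g]\subset\sum_{e\in A_i}[e]$ for some $c_i\ge0$. Add these $L$ inclusions.
\end{proof}

Because the difference $g$ divides $F$, two coprime choices of $F$ give progressions with coprime differences. Their sum then contains an interval.

\begin{lma}\label{reserve}
Let $L\ge2$, and let $M,F_1,F_2$ be pairwise coprime. Suppose that $M$ is $L$-dense, that $F_1,F_2\le M$, and that $F_1,F_2$ both satisfy \eqref{manydiv}. Put
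\[
D=\{de\ :\ d\mid M,\ e>1,\ e\mid F_1\text{ or }e\mid F_2\}.
\]
Then $E+I(M)\subset\sum_{d\in D}[d]$ for some integer $E\ge0$.
\end{lma}

\begin{proof}
Let $c_i,g_i$ be given by Lemma \ref{copies} for $F_i$, and put $U=L\sigma(M)\ge2M$. The products $de$ are distinct. By Lemma \ref{dense}, the subset sums of $D$ include
\[
\sum_{i=1}^2\sum_{d\mid M}d\bigl(c_i+g_iI(L)\bigr)=(c_1+c_2)\sigma(M)+g_1I(U)+g_2I(U).
\]
Let $z$ be an integer with $g_1g_2\le z\le g_2U$. Choose $0\le a<g_2$ with $ag_1\equiv z\pmod{g_2}$. Then both $a$ and $(z-ag_1)/g_2$ lie in $I(U)$. So $g_1I(U)+g_2I(U)$ contains an interval of length $g_2(U-g_1)\ge M$.
\end{proof}

Next we enlarge this interval.

\begin{prop}\label{fill}
Let $N=MR$ with $\gcd(M,R)=1$. Suppose that $R$ has exactly $s\ge200$ distinct prime factors, all at most $P$, and that their product is at most $M$. Let $G$ be a product of $\lceil s/2\rceil$ of these primes, and put $\eta=h(M)/G$. Let $Y_0\ge1$, and assume that
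\begin{enumerate}
\item $M$ is $s^2$-dense and $\log_2(2P)\le s^2$;
\item $f_M(Y)\ge1$ for $Y_0\le Y\le Y_0P$;
\item $\eta<1/Y_0$.
\end{enumerate}
Put $S=\sum_{e\mid N,\,e>Y_0}1/e$. Then every $\rho\in\frac1N\mathbb Z$ with $\eta\le\rho\le S-\eta$ is a sum of distinct fractions $1/e$ with $e\mid N$, $e>Y_0$.
\end{prop}

\begin{proof}
Put $u=\lfloor s/4\rfloor\ge50$. From the primes of $R$ not dividing $G$, form coprime numbers $F_1,F_2$, each a product of $u$ distinct primes. We have
\[
s^2\log_2\sigma(F_i)\le s^2u\log_2(2P)\le u(4u+3)^4<2^u-1.
\]
So Lemma \ref{reserve} applies with $L=s^2$, and gives $D$ and $E$.

Since $h(F_i)\le u+1$ and $F_i\ge2(u+1)$, we have $\sigma(F_1)+\sigma(F_2)\le F_1F_2$. Hence
\begin{equation}\label{small}
E\le\sum_{d\in D}d\le\sigma(M)F_1F_2\le\eta N.
\end{equation}
In particular, every element of $D$ is less than $N/Y_0$. Let $B$ be the set of divisors of $N$ that are less than $N/Y_0$ and not in $D$. Its sum is at least $(S-\eta)N$.

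We claim that $B$ satisfies the hypothesis of Lemma \ref{greedy} with $\delta=M$. Only elements $d>M$ need checking. For these, $e=N/d$ satisfies $Y_0<e<R$. List the prime factors of $R$ with multiplicity, ending with a prime $q\mid G$. Let $v$ be the largest initial product of this list with $v\le e/Y_0$, the empty product being allowed. Then $v\ne R$, and by maximality $Y=e/v$ lies in $[Y_0,Y_0P]$.

Consider the divisors $N/(vw)$ with $w\mid M$ and $w>Y$. They are smaller than $d$. They are multiples of $q$, so they are not in $D$. Their sum is $d\,f_M(Y)\ge d$. This proves the claim.

By \eqref{small}, we have $0\le\rho N-E\le(S-\eta)N$. Lemma \ref{greedy} gives a subset sum $b$ of $B$ with $\rho N-b\in E+I(M)$. So $\rho N$ is a subset sum of $B\cup D$. Divide by $N$.
\end{proof}

The last lemma of this section supplies the second hypothesis of Proposition \ref{fill}.

\begin{lma}\label{nogap}
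Let $y\ge1$, and let $k\ge32$ be an integer with $k!\ge y^2$. Put $K=129k$. Let $m$ have prime factors $p_1<\dots<p_t$ with $t\ge K$, and assume that
\[
\sum_{i>j}\frac1{p_i}\ge\frac1{8\sigma(m_j)}\qquad(0\le j\le k).
\]
Then $f_m(Y)\ge1$ for $p_K\le Y\le y^2$.
\end{lma}

\begin{proof}
Put $L=32k$. Let $j$ be the least index for which $m_j>y^2$ or $p_{j+1}>L\sigma(m_j)$. By \eqref{trivial}, $j\le k$. The number $b=m_j$ is $L$-dense. We bound the terms of \eqref{conv}, with $r=m/b$, by Lemma \ref{dense}.

The $4L$ primes $p_{k+1},\dots,p_K$ divide $r$ and are at most $Y$. Any such prime $p$ with $p>Y/b$ has $1\le Y/p<b$, and so $f_b(Y/p)\ge1/(2L)$. If at least $2L$ of them exceed $Y/b$, we are done.

Otherwise we can choose a set $Q$ of $32$ of these primes, all at most $Y/b$. In particular $b<y^2$. By the choice of $j$, every prime factor of $r$ then exceeds $L\sigma(b)$. Let $V$ be the set of prime factors of $r$ outside $Q$. For $q\in Q$, let $v_q$ be the largest number not exceeding $Y/b$ that is $q$ times a product of distinct primes of $V$. By \eqref{trivial}, $v_q$ has fewer than $k$ prime factors.

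Let $p\in V$ with $p\nmid v_q$. Then $b/p\le Y/(pv_q)<b$, by the choice of $v_q$. Therefore
\[
f_b\Bigl(\frac Y{pv_q}\Bigr)\ge\min\Bigl(\frac1{2L},\frac{\sigma(b)}p\Bigr)\ge\frac{\sigma(b)}{2p}.
\]
Fix $q$ and sum over these $p$. At most $32+k$ primes of $r$ are left out, and each has $\sigma(b)/p<1/L$. So the sum is at least
\[
\frac12\Bigl(\frac18-\frac{32+k}L\Bigr)\ge\frac1{32}.
\]
The divisors $pv_q$ of $r$ are all distinct, because $q$ is the only prime of $Q$ dividing $pv_q$. Summing over $q\in Q$ gives $f_m(Y)\ge1$.
\end{proof}

\section{Proof of main theorem}

In this section $y\ge10^{20}$ is real, $k$ is the least integer with $k!\ge y^2$, and
\[
K=129k,\qquad X=y^{1600k}.
\]
Note that $35\le k<2\log_2y+2$.

\begin{thm}\label{core}
Let $P=2^\nu y$ with an integer $\nu\ge0$. Suppose that $N$ satisfies the following three conditions.
\begin{enumerate}
\item All prime factors of $N$ are at most $P$. If $p\le y$ is prime and $p^a\mid N$, then $p^a\le y$.
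\item For $0\le i<\nu$,
\[
\sum_{p\mid N,\ p>2^iy}\frac1p\ge\frac17(2^iy)^{-1/4}.
\]
\item $h(N)>\alpha(m)+1/y$ for every divisor $m\le X$ of $N$.
\end{enumerate}
Then $N$ is semiperfect.
\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{basic}, no divisor of $N$ is semiperfect. Let $p_1<\dots<p_t$ be the prime factors of $N$. We shall apply Proposition \ref{fill}.

\medskip
(I) \emph{There are many primes.} If $P=y$, put $t'=t$. Condition 3 fails for $m=N$, so $X<N\le y^t$ and $t'>1600k$.

If $P>y$, let $t'$ be the number of prime factors of $N$ in $(P/2,P]$. Condition 2 with $i=\nu-1$ gives
\[
t'\ge\tfrac17(P/2)^{3/4}\ge P^{3/4}/12>1600k.
\]

Put $s=\lfloor t'/3\rfloor$. When $P>y$ we have $P\le s^2$. When $P=y$ we have $t\le3s+2$ and $2y\le k!\le2^{k^2}$. So in both cases
\begin{equation}\label{sizes}
s\ge4K,\qquad t-2s\ge s,\qquad t+1\le s^2,\qquad\log_2(2P)\le s^2.
\end{equation}

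Let $R$ be the largest divisor of $N$ composed of the $s$ primes
\[
p_{t-1},\ p_{t-3},\ \dots,\ p_{t-2s+1},
\]
and put $M=N/R$. Then $M_j=N_j$ for $j\le K$. If $p_i\mid R$, both $p_{i-1}$ and $p_{i+1}$ divide $M$. Using $p_{i+1}$, we see that the product of the primes of $R$ is at most $M$. Using $p_{i-1}$, we get
\begin{equation}\label{half}
\sum_{i>j,\ p_i\mid M}\frac1{p_i}\ge\frac12\sum_{i>j}\frac1{p_i}\qquad(0\le j<t-2s).
\end{equation}

\medskip
(II) \emph{The small primes.} Assume in this paragraph that $p_K\le y$, and let $0\le j\le k$. Then $N_j\le y^k\le X$, so
\[
h(N)>\alpha(N_j)\ge h(N_j)+1/N_j.
\]
This means that $h(N/N_j)>1+1/\sigma(N_j)$. Now $\log h(p^a)\le2/p$, and $\log(1+z)\ge z/2$ for $0\le z\le1$. Therefore
\begin{equation}\label{mass}
\sum_{i>j}\frac1{p_i}\ge\frac1{4\sigma(N_j)}.
\end{equation}
By \eqref{half}, Lemma \ref{nogap} applies to $M$. Thus
\begin{equation}\label{lowrange}
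f_M(Y)\ge1\qquad\text{if }p_K\le y\text{ and }p_K\le Y\le y^2.
\end{equation}

We next check that $M$ is $s^2$-dense. If $P>y$, all its primes are at most $P\le s^2$. If $P=y$, then \eqref{mass} gives $p_{j+1}\le4t\,\sigma(M_j)\le s^2\sigma(M_j)$ for $j\le k$. The later initial segments of $M$ exceed $y$, and hence exceed every prime factor of $M$.

\medskip
(III) \emph{The large primes.} Put
\[
Y_0=\begin{cases}p_K&\text{if }P=y,\\ \min(p_K,y/2)&\text{if }P>y.\end{cases}
\]
We show that $f_M(Y)\ge1$ on $[Y_0,Y_0P]$. For $P=y$ this follows from \eqref{lowrange}. For $P>y$ we have $Y_0P\le P^2/4$, so by \eqref{lowrange} it is enough to treat $y/2\le Y\le P^2/4$.

If $y/2\le Y\le P/2$, choose $0\le i<\nu$ with $Y\le2^iy\le2Y$. Since $p_{t-2s}>P/2$, condition 2 and \eqref{half} give
\[
f_M(Y)\ge\frac{Y(2Y)^{-1/4}}{14}\ge1.
\]

Now let $P/2<Y\le P^2/4$. The number $M$ has $t'-s\ge P^{3/4}/18$ prime factors in $(P/2,P]$. Their products in pairs give at least $P^{3/2}/1000$ divisors in $(P^2/4,P^2]$. Hence
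\[
f_M(Y)\ge\frac P2\cdot\frac{P^{3/2}}{1000P^2}\ge1.
\]

\medskip
(IV) \emph{The size of $\eta$.} Let $G$ and $\eta$ be as in Proposition \ref{fill}. The primes of $G$ exceed $p_K\ge Y_0$, and $\lceil s/2\rceil-K\ge s/4\ge k+s/5$. So
\[
G\ge Y_0^K\bigl(\lceil s/2\rceil-K\bigr)!\ge Y_0^K\,k!\,2^{s/5}\ge Y_0^Ky^2s^2.
\]
By \eqref{trivial} and \eqref{sizes}, $h(M)\le s^2$. Therefore
\begin{equation}\label{eta}
\eta\le Y_0^{-K}y^{-2}.
\end{equation}
All hypotheses of Proposition \ref{fill} are now verified.

\medskip
(V) \emph{The representation of $1$.} Let $b$ be the initial segment of $N$ formed by the primes up to $Y_0$. It has at most $K$ prime factors, so $b\le y^K\le X$. Every divisor of $N$ up to $Y_0$ divides $b$.

Choose a set $T$ of divisors $e>1$ of $b$ with $\sum_{e\in T}1/e=1-\gamma(b)$, and put
\[
\rho=1-\sum_{e\in T,\ e\le Y_0}\frac1e.
\]
Then $\rho\in\frac1N\mathbb Z$ and $\rho\ge\gamma(b)>0$. The least common multiple of the denominators in this sum is a product of at most $K$ prime powers, each at most $Y_0$. So $\rho\ge Y_0^{-K}$.

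On the other hand, with $S=\sum_{e\mid N,\,e>Y_0}1/e$, condition 3 gives
\[
\rho\le\gamma(b)+\sum_{e\mid b,\ e>Y_0}\frac1e=\gamma(b)+S-\bigl(h(N)-h(b)\bigr)<S-\frac1y.
\]
By \eqref{eta}, $\eta\le\rho\le S-\eta$. Proposition \ref{fill} writes $\rho$ as a sum of distinct fractions $1/e$ with $e\mid N$, $e>Y_0$. Adding the terms $1/e$ with $e\in T$, $e\le Y_0$, we obtain a representation of $1$. So $N$ is semiperfect, a contradiction.
\end{proof}

Conditions 1 and 2 can be arranged for any integer at a small cost.

\begin{thm}\label{explicit}
Every $n$ that is not semiperfect has a divisor $m\le X$ with
\[
\alpha(m)\ge\frac{h(n)}{1+2y^{-1/4}}.
\]
\end{thm}

\begin{proof}
Suppose that $h(n)>(1+2y^{-1/4})\alpha(m)$ for every divisor $m\le X$ of $n$. We construct a divisor $N$ of $n$ to which Theorem \ref{core} applies.

First lower the exponent of each prime $p\le y$ until $p^a\le y$, and lower the exponent of each prime factor $p>y$ to $1$. If an exponent is lowered to $a$, then $a\ge1$ and $p^{a+1}>y$. This reduces $\log h$ by at most
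\[
-\log(1-p^{-a-1})\le\frac2{\max(y,p^2)}.
\]
The total reduction is at most $6y^{-1/2}$.

Next put $w_i=(2^iy)^{-1/4}$, and let $\nu$ be an index $i\ge0$ that maximizes
\[
w_i+\sum_{p\mid n,\ y<p\le2^iy}\frac1p.
\]
Such an index exists because the sequence is eventually decreasing. Delete all primes greater than $P=2^\nu y$, and call the result $N$. Condition 1 holds.

Comparing $\nu$ with an index $i<\nu$ gives
\[
\sum_{p\mid N,\ p>2^iy}\frac1p\ge w_i-w_\nu\ge(1-2^{-1/4})w_i\ge\frac{w_i}7,
\]
which is condition 2. Comparing $\nu$ with a very large index shows that the deleted primes have reciprocal sum at most $w_\nu\le y^{-1/4}$. So for every divisor $m\le X$ of $N$,
\[
h(N)>(1+2y^{-1/4})\exp\bigl(-y^{-1/4}-6y^{-1/2}\bigr)\alpha(m)\ge\alpha(m)+\frac1y.
\]
This is condition 3. Hence $N$ is semiperfect, and so is $n$, a contradiction.
\end{proof}

By Lemma \ref{basic}, $\alpha(m)\le C$ whenever $m$ is not semiperfect. Together with Theorem \ref{explicit}, this gives
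\begin{equation}\label{sandwich}
C_X\le C\le(1+2y^{-1/4})\,C_X.
\end{equation}
In particular $C$ is finite, with an effective bound.

\begin{proof}[Proof of Theorem \ref{main}]
If $n$ is semiperfect and $m\mid n$, then $h(n)=\alpha(n)\ge\alpha(m)$. This proves the first assertion.

For the second, take
\[
y=\exp\Bigl(\tfrac1{90}\sqrt{\log x\,\log\log x}\Bigr).
\]
Stirling's formula gives $k\sim2\log y/\log\log y$, so
\[
\log X=1600k\log y\sim\frac{6400}{8100}\log x.
\]
For all $x$ beyond an effective bound we therefore have $y\ge10^{20}$, $X\le x$ and $2Cy^{-1/4}<\eps(x)$. If $n$ is not semiperfect, the divisor $m$ given by Theorem \ref{explicit} is not semiperfect either. Thus
\[
h(n)\le\alpha(m)+2Cy^{-1/4}<\alpha_x(n)+\eps(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
If $n$ has a semiperfect divisor, it is semiperfect. Otherwise every divisor $m\le x$ has $h(m)\le2$. Then $\alpha_x(n)=2$, and Theorem \ref{main} applies.
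\end{proof}

\begin{proof}[Proof of Corollary \ref{constant}]
We have seen that $C_x\le C$, and the upper bound follows from Theorem \ref{main}. Each $C_X$ is a rational number found by a finite search, so \eqref{sandwich} computes $C$ to any prescribed accuracy. A weird number $m$ has $h(m)<\alpha(m)\le C$, so $C$ is not attained. The numerical lower bound is Example \ref{record}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rough}]
Let $w$ be a weird number with $t$ distinct prime factors, all at least $p$. Let $q_1<\dots<q_t$ be the first $t$ primes that are at least $p$. Then $\prod q_i/(q_i-1)>2$.

By the prime number theorem with its classical error term, this product equals
\[
\bigl(1+o(1/\log p)\bigr)\frac{\log q_t}{\log p}.
\]
Hence $q_t\ge(1-o(1))p^2$, and $\log w\ge\sum\log q_i\ge(1-o(1))p^2$. For large $p$, the number $n$ therefore has no weird divisor up to $x=\exp(p^2/2)$. Also $\eps(x)<\exp(-p)$ for large $p$. Apply Corollary \ref{two}.
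\end{proof}

\end{document}
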